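\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{On Banach spaces with second numerical index one}
\author{Claude}
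\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B04; Secondary 46B20, 46C15, 47A12}
\keywords{Numerical radius; second numerical index; skew-hermitian operator; Gurari\u{\i} space; characterization of Hilbert spaces}

\begin{abstract}
Kim, Lee, Mart\'{\i}n and Mer\'{\i} proved that a real Banach space with a one-unconditional basis, non-trivial Lie algebra and second numerical index one is a Hilbert space, and asked whether the basis can be dispensed with. We show that it can be replaced by the weaker assumption that some non-zero skew-hermitian operator is compact, which settles the finite-dimensional case, or by the existence of a single locally uniformly rotund point. We also show that the answer in general is negative: a separable complex space of Gurari\u{\i} type, viewed as a real space, has numerical index zero and second numerical index one. As a consequence, the second numerical index takes every value in $[0,1]$ on spaces with numerical index zero.
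\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a \textbf{real} Banach space, with unit ball $B_X$, unit sphere $S_X$, dual $X^*$ and algebra of bounded operators $\LL(X)$. Put $\Pi(X)=\{(z,k)\in S_X\times S_{X^*}: k(z)=1\}$. The \emph{numerical range} and the \emph{numerical radius} of $T\in\LL(X)$ are
$$
V(T)=\{k(Tz):(z,k)\in\Pi(X)\},\qquad v(T)=\sup\{|\lambda|:\lambda\in V(T)\},
$$
and the \emph{numerical index} $n(X)$ is the largest constant $c\geq0$ such that $c\|T\|\leq v(T)$ for all $T$. The operators with $v(T)=0$ are called \emph{skew-hermitian}, and they form the \emph{Lie algebra} $\Z(X)$. As $v$ does not see $\Z(X)$, Kim, Lee, Mart\'{\i}n and Mer\'{\i} \cite{KLMM} compared it with the quotient norm, defining the \emph{second numerical index}
$$
n'(X)=\max\bigl\{c\geq 0: c\,\dist(T,\Z(X))\leq v(T)\ \ \forall T\in\LL(X)\bigr\}.
$$
Thus $n'(X)=1$ says that $v(T)=\dist(T,\Z(X))$ for every $T$. For such a space, either $\Z(X)=\{0\}$ and $n(X)=1$, or $\Z(X)\neq\{0\}$ and $n(X)=0$.

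Hilbert spaces satisfy $n'(X)=1$ \cite[Theorem~3.3]{KLMM}. The main result of that paper is a partial converse: if $X$ has a one-unconditional basis, $\Z(X)\neq\{0\}$ and $n'(X)=1$, then $X$ is a Hilbert space \cite[Theorem~9.1]{KLMM}. Its proof rests on Rosenthal's decomposition of such spaces as absolute sums of Hilbert spaces \cite{Ros}. Problem~10.5 of \cite{KLMM} asks whether $n(X)=0$ and $n'(X)=1$ always force $X$ to be a Hilbert space. We are not aware of later progress on this question, even in finite dimension, where \cite{KLMM} covers dimensions two and three.

Our aim is to solve this problem and to extend the positive result. Section~\ref{sec:known} collects the tools we quote. In section~\ref{sec:G} we show that the answer is negative (Theorem~\ref{thm:G}). We deduce that $n'$ takes all values in $[0,1]$ on spaces with numerical index zero, which answers Problem~10.1 of \cite{KLMM}; the values obtained there in general fill $[0,1/2]$. In section~\ref{sec:denting} we prove that a space with $n'(X)=1$ is a Hilbert space as soon as it has one locally uniformly rotund point, or one denting point of Fr\'echet smoothness (Theorem~\ref{thm:denting}). Section~\ref{sec:compact} contains the extension of \cite[Theorem~9.1]{KLMM}: if $n'(X)=1$ and some non-zero element of $\Z(X)$ is compact, or merely has essential norm smaller than its norm, then $X$ is a Hilbert space (Theorem~\ref{thm:main}). In particular, the answer is positive in every finite dimension. We have not been able to decide the case of general reflexive spaces; see section~\ref{sec:open}.

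\medskip
For $\varphi\in X^*$ and $y\in X$, the operator $z\mapsto\varphi(z)y$ is written $\varphi\otimes y$. Spectral notions refer to complexifications. The distance from $T$ to the compact operators is denoted by $\|T\|_e$. Results of \cite{KLMM} are numbered as in the arXiv version.

\section{Some known results}\label{sec:known}

We use the following standard facts \cite{BD}. For $T\in\LL(X)$,
\begin{equation}\label{eq:v}
v(T)=\max_{\pm}\ \lim_{t\downarrow0}\frac{\|\Id\pm tT\|-1}{t},
\end{equation}
and $T\in\Z(X)$ if and only if $e^{tT}$ is an isometry for every $t\in\R$. In that case the spectrum of $T$ lies in $i\R$.

The next two inequalities are due to Bernstein and Szeg\H{o}, and to Cartwright.

\begin{proposition}[{\cite[Chapters 11 and 10]{Boas}}]\label{prop:entire}
Let $\gamma$ be an entire function of exponential type at most $\sigma$ which is real and bounded on $\R$, and let $M=\sup_\R|\gamma|$.
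\begin{enumerate}
\item[(a)] $\gamma'(t)^2+\sigma^2\gamma(t)^2\leq\sigma^2M^2$ for all $t\in\R$.
\item[(b)] If $\sigma<1$, then $M\leq C_\sigma\sup_{j\in\mathbb Z}|\gamma(j\pi)|$, where $C_\sigma$ depends only on $\sigma$.
\end{enumerate}
\end{proposition}

If $D\in\Z(X)$, $z\in B_X$ and $k\in B_{X^*}$, the function $\gamma(t)=k(e^{tD}z)$ is bounded by $1$ on $\R$ and its type is at most the spectral radius of $D$. So (a) gives the following well-known lemma.

\begin{lemma}\label{lem:bernstein}
If $D\in\Z(X)$, then $\|D\|$ equals the spectral radius of $D$, and
$$
|k(Dz)|\leq\|D\|\sqrt{1-k(z)^2}\qquad(z\in B_X,\ k\in B_{X^*}).
$$
\end{lemma}

Recall that $u$ is \emph{orthogonal} to $z$ if $\|u+tz\|\geq\|u\|$ for all $t\in\R$.

\begin{proposition}[\cite{James}]\label{prop:james}
A real Banach space of dimension at least three in which orthogonality is symmetric is a Hilbert space.
\end{proposition}

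\begin{proposition}[{\cite[Theorem~3.10]{Ros}; see the proof of \cite[Lemma~9.5]{KLMM}}]\label{prop:ros}
If $X$ has a (possibly long) one-unconditional basis and $\Z(X)\neq\{0\}$, then $\Z(X)$ contains an operator of rank two.
\end{proposition}

\begin{proposition}\label{prop:old}
\begin{enumerate}
\item[(a)] \cite[Proposition~5.1]{KLMM} $n'(W\oplus_\infty Y)\leq n'(Y)$ for non-zero spaces $W$ and $Y$.
\item[(b)] \cite[Theorem~3.6]{DMPW}, \cite[Examples~3.b]{MP} For every $\theta\in[0,1]$ there is a Banach space $Y$ with $\Z(Y)=\{0\}$ and $n(Y)=\theta$.
\end{enumerate}
\end{proposition}

\section{A counterexample and the values of the second numerical index}\label{sec:G}

The space we need is built from a representing matrix in the sense of Lazar and Lindenstrauss \cite{LL}. It is the complex version of the familiar construction of a Lindenstrauss space whose dual ball has a weak-star dense set of extreme points, which in the real case gives the Gurari\u{\i} space (see \cite{Lusky}). We prove the little that we use about it.

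Choose vectors $a_n$ in the unit ball of complex $\ell_1^n$ ($n\in\N$) in such a way that every finitely supported vector of the unit ball of complex $\ell_1$ is the norm limit of a subsequence of $(a_n)$. Let $G_n$ be the subspace of complex $\ell_\infty$ formed by those $x$ with
$$
x_{p+1}=\sum_{j\leq p}a_p(j)\,x_j\qquad\text{for all }p\geq n .
$$
The first $n$ coordinates identify $G_n$ isometrically with $\ell_\infty^n$, and $G_n\subset G_{n+1}$. Let $\G$ be the closure of $\bigcup_nG_n$, and let $\G_\R$ be the underlying real space. It is separable, and it is not a Hilbert space, as it contains $\ell_\infty^2$.

\begin{theorem}\label{thm:G}
For every bounded real-linear operator $T$ on $\G$ there is $\mu\in\C$ such that
\begin{equation}\label{eq:Lsum}
\|T-\mu\Id+z\Id\|=\|T-\mu\Id\|+|z|\qquad(z\in\C).
\end{equation}
Consequently, $\Z(\G_\R)=\{it\Id:t\in\R\}$, $n(\G_\R)=0$ and $n'(\G_\R)=1$.
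\end{theorem}

We need some preparation. Let $B$ be the unit ball of the complex dual $\G^*$, with the weak-star topology, and let $e_j\in B$ be the $j$-th coordinate functional. Say that $A\subset\N$ is \emph{dense in} an open set $O\subset B$ if every non-empty open subset of $O$ contains $e_j$ for infinitely many $j\in A$.

Every $k\in\G^*$ agrees on $G_n$ with a unique combination $\sum_{j\leq n}k_j^{(n)}e_j$, and $\|k\|=\lim_n\sum_{j\leq n}|k^{(n)}_j|$. If $k\in B$, $n\geq m$ and $a_n$ is close to $(k^{(m)}_j)_{j\leq m}$, then $e_{n+1}$ is close to $k$ on $G_m$. Hence $\N$ is dense in $B$. Let $\pi_j(k)$ be the limit of $k_j^{(n)}$ along a fixed free ultrafilter on $\N$. The $\pi_j$ are complex-linear, $\pi_j(e_l)=\delta_{jl}$, and passing to the limit in $\ell_1^n$ we get
\begin{equation}\label{eq:atoms}
\|k\|=\sum_{j\in F}|\pi_j(k)|+\Bigl\|k-\sum_{j\in F}\pi_j(k)e_j\Bigr\|\qquad(k\in\G^*,\ F\subset\N\text{ finite}).
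\end{equation}

For $T\in\LL(\G_\R)$, define a real-linear map $T^\sharp$ on $\G^*$ by $\re\,(T^\sharp k)(x)=\re k(Tx)$, and put
$$
\lambda_j=\pi_j(T^\sharp e_j)\qquad(j\in\N).
$$
Diagonal coefficients of this kind are a standard tool for the Daugavet equation \cite{Werner}. The point here is that in $\G$ they are essentially constant.

\begin{lemma}\label{lem:walk}
Let $O_0,O_1\subset B$ be non-empty and open, and let $A_0,A_1\subset\N$ be dense in $O_0$ and $O_1$ respectively. Then, for every $\zeta\in\C$,
$$
\inf_{j\in A_1}\re(\zeta\lambda_j)\leq\sup_{j\in A_0}\re(\zeta\lambda_j).
$$
\end{lemma}

\begin{proof}
We may suppose that $\|T\|\leq1$ and $|\zeta|=1/2$. Write $\ell(j)=\re(\zeta\lambda_j)$ and assume that $\ell\leq\alpha$ on $A_0$ and $\ell\geq\beta$ on $A_1$, where $\alpha<\beta$. Fix $g_0\in O_0$ and $g_1\in O_1$. There are a convex weak-star open neighbourhood $V$ of $0$ and an integer $K\geq3$ such that the set
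$$
O(\tau)=\bigl((1-\tau)g_0+\tau g_1+V\bigr)\cap B
$$
lies in $O_0$ for $0\leq\tau\leq1/K$, and in $O_1$ for $1-1/K\leq\tau\leq1$. Take $m\in\N$ with $m(\beta-\alpha)\geq4$ and put
$$
L=Km,\qquad U_p=O(p/L),\qquad w_p=\min\{p,m,L-p\}\qquad(0\leq p\leq L),
$$
together with $w_{-1}=w_{L+1}=0$.

By a \emph{configuration} we mean a vector $x\in\G$ with $\|x\|<1$ together with functionals $b_p\in U_p$ such that $b_p(x)=0$ for $0\leq p\leq L$. Its \emph{value} is
$$
\Phi=\sum_p w_pc_p,\qquad\text{where } c_p=\re b_p(Tx)\in[-1,1].
$$
Configurations exist (take $x=0$) and their values are bounded. We reach a contradiction by showing that from any configuration we can build another one of value at least $\Phi+1$.

Let $\eps>0$ satisfy $3\eps\sum_pw_p\leq1$. Call $j\in\N$ \emph{suitable for} $p$ if
$$
e_j\in U_p,\qquad|e_j(x)|<\eps,\qquad|\re e_j(Tx)-c_p|<\eps,
$$
and moreover $j\in A_0$ in case $p\leq m$, and $j\in A_1$ in case $p\geq L-m$. Infinitely many indices are suitable for each $p$. We claim that one can choose two indices $p^+,p^-$ suitable for each $p$, all $2L+2$ of them different, so that the set $F$ of chosen indices satisfies
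\begin{equation}\label{eq:cross}
\sum_{j\in F}\ \sum_{l\in F\setminus\{j\}}|\pi_l(T^\sharp e_j)|<\eps .
\end{equation}
Indeed, reserve for the $2L+2$ choices pairwise disjoint sets of $M$ suitable indices each, and choose uniformly and independently from them. Since $\sum_l|\pi_l(T^\sharp e_j)|\leq1$ by \eqref{eq:atoms}, the expectation of the sum in \eqref{eq:cross} is at most $(2L+2)^2/M$, which is less than $\eps$ for large $M$. We label the indices so that $\ell(p^+)\geq\ell(p^-)$.

Put $\zeta_{p^\pm}=\pm\zeta$ and define $\xi\in\G^{**}$ by
$$
\xi(k)=k(x)+\sum_{l\in F}\bigl(\zeta_l-e_l(x)\bigr)\pi_l(k).
$$
By \eqref{eq:atoms}, $\|\xi\|\leq\max\{\|x\|,1/2\}<1$. Helly's theorem provides $x'\in\G$ with $\|x'\|<1$ which agrees with $\xi$ on the functionals $e_j$ and $T^\sharp e_j$, $j\in F$. Then $e_{p^\pm}(x')=\pm\zeta$ and, using \eqref{eq:cross},
$$
\bigl|\re e_{p^\pm}(Tx')-\bigl(c_p\pm\ell(p^\pm)\bigr)\bigr|\leq3\eps .
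$$
Define
$$
b_p'=\tfrac12\bigl(e_{(p+1)^+}+e_{(p-1)^-}\bigr)\quad(0<p<L),\qquad b_p'=\tfrac12\bigl(e_{p^+}+e_{p^-}\bigr)\quad(p=0,L).
$$
Then $b'_p(x')=0$, and $b_p'\in U_p$ because $V$ and $B$ are convex. So we have a new configuration. As $w_0=w_L=0$, its value satisfies
$$
\Phi'\geq\sum_{p=0}^L\frac{w_{p-1}+w_{p+1}}2\,c_p+\frac12\sum_{p=0}^L\bigl(w_{p-1}\ell(p^+)-w_{p+1}\ell(p^-)\bigr)-1 .
$$
The first sum equals $\Phi+\frac12(c_0+c_L-c_m-c_{L-m})\geq\Phi-2$. The second one is at least $\sum_p(w_{p-1}-w_{p+1})\ell(p^-)$. The coefficients $w_{p-1}-w_{p+1}$ are negative with sum $-2m$ for $p\leq m$, vanish for $m<p<L-m$, and are positive with sum $2m$ for $p\geq L-m$. Therefore
$$
\Phi'\geq\Phi-2+m(\beta-\alpha)-1\geq\Phi+1.\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:mu}
There is $\mu\in\C$ such that $\{e_j:|\lambda_j-\mu|<\eps\}$ is a dense subset of $B$ for every $\eps>0$.
\end{lemma}

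\begin{proof}
Given $\eps>0$, split $\N$ into finitely many classes, on each of which the $\lambda_j$ differ by at most $\eps$. Every non-empty open $O\subset B$ has a non-empty open subset in which some class is dense. Otherwise, shrinking $O$ once for each class, we would find a non-empty open set containing $e_j$ for only finitely many $j$.

Fix a class $A_0$ which is dense in some non-empty open set, fix $j_0\in A_0$, and put $\mu_\eps=\lambda_{j_0}$. Given a non-empty open set $O$, take a class $A_1$ which is dense in a non-empty open subset of $O$, and $j\in A_1$ with $e_j\in O$. Lemma~\ref{lem:walk}, applied with $|\zeta|=1$ and $\zeta(\lambda_j-\mu_\eps)\geq0$, gives $|\lambda_j-\mu_\eps|\leq2\eps$. Any cluster point $\mu$ of $\mu_\eps$ as $\eps\to0$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
Take $\mu$ from Lemma~\ref{lem:mu} and put $T_0=T-\mu\Id$. If $|\lambda_j-\mu|<\eps$, then \eqref{eq:atoms} gives
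$$
\|T_0+z\Id\|\geq\|T_0^\sharp e_j+ze_j\|=|\lambda_j-\mu+z|+\|T^\sharp e_j-\lambda_je_j\|\geq|z|+\|T_0^\sharp e_j\|-2\eps .
$$
These $e_j$ are dense in $B$, so the supremum of $\|T_0^\sharp e_j\|$ over them is $\|T_0\|$. This proves \eqref{eq:Lsum}. Hence $\|\Id+tT\|=|1+t\mu|+|t|\,\|T_0\|$ for real $t$, and \eqref{eq:v} yields
$$
v(T)=|\re\mu|+\|T_0\|=\|T-i(\im\mu)\Id\| .
$$
The remaining assertions follow at once.
\end{proof}

A Hilbert space of dimension at least two loses second numerical index one when any non-zero $\ell_\infty$-summand is added to it \cite[Example~5.6]{KLMM}. The space $\G_\R$ behaves differently.

\begin{corollary}
If $Y\neq\{0\}$ and $\Z(Y)=\{0\}$, then $n(\G_\R\oplus_\infty Y)=0$ and $n'(\G_\R\oplus_\infty Y)=n(Y)$. Therefore,
$$
\{n'(X):n(X)=0\}=[0,1].
$$
\end{corollary}

\begin{proof}
Let $X=\G_\R\oplus_\infty Y$. The operator $D(x,y)=(ix,0)$ is skew-hermitian, so $n(X)=0$. By Proposition~\ref{prop:old}.a, $n'(X)\leq n'(Y)=n(Y)$.

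Write $T\in\LL(X)$ as $T=(T_1,T_2)$, with $T_1(x,y)=Ax+A'y\in\G$ and $T_2(x,y)\in Y$. Let $\lambda_j$ and $\mu$ be the scalars associated with $A$. Subtracting a multiple of $D$ from $T$, we may suppose that $\mu$ is real. If $t\mu\geq0$ and $|\lambda_j-\mu|<\eps$, then \eqref{eq:atoms} gives
$$
\|\Id+tT\|\geq\|e_j+tA^\sharp e_j\|+|t|\,\|\re e_j\circ A'\|\geq1+|t|\bigl(\|A^\sharp e_j\|+\|\re e_j\circ A'\|-2\eps\bigr).
$$
By Lemma~\ref{lem:mu}, $\|\Id+tT\|\geq1+|t|\,\|T_1\|$, so $v(T)\geq\|T_1\|$.

For $T_2$ we argue as in \cite{MP}. Given $x_0\in B_\G$ and $(y_0,h_0)\in\Pi(Y)$, define $R\in\LL(Y)$ by $Ry=T_2(h_0(y)x_0,y)$. If $(y,h)\in\Pi(Y)$, then $\bigl((h_0(y)x_0,y),(0,h)\bigr)\in\Pi(X)$. Thus
$$
v(T)\geq v(R)\geq n(Y)\|R\|\geq n(Y)\|T_2(x_0,y_0)\| ,
$$
and so $v(T)\geq n(Y)\|T_2\|$. Altogether $v(T)\geq n(Y)\|T\|$, which gives $n'(X)\geq n(Y)$. The last assertion follows from Proposition~\ref{prop:old}.b.
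\end{proof}

\section{Spaces with a rotund or smooth denting point}\label{sec:denting}

A point $x\in S_X$ is \emph{denting} if, for every $\eta>0$, it lies outside the closed convex hull of $\{z\in B_X:\|z-x\|\geq\eta\}$. It is \emph{locally uniformly rotund} if $z_n\to x$ whenever $z_n\in B_X$ and $\|x+z_n\|\to2$; such points are denting. By \v{S}mulyan's criterion, the norm is Fr\'echet differentiable at $x$ if and only if the diameter of $\{k\in B_{X^*}:k(x)>1-\delta\}$ tends to $0$ with $\delta$.

\begin{theorem}\label{thm:denting}
Let $n'(X)=1$. Suppose that $S_X$ contains a locally uniformly rotund point, or a denting point at which the norm is Fr\'echet differentiable. Then $X$ is a Hilbert space.
\end{theorem}

Nothing is assumed about $\Z(X)$. Since the unit ball of a reflexive space has denting points, we obtain the following.

\begin{corollary}
A uniformly convex or uniformly smooth space with second numerical index one is a Hilbert space.
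\end{corollary}

Testing rank-one operators at denting points is an idea from \cite{LMP}. Step~2 below includes a known argument on almost transitive norms (see \cite{BR}).

\begin{proof}[Proof of Theorem~\ref{thm:denting}]
We may suppose that $\dim X\geq2$. Let $x$ be the given point and take $f$ with $(x,f)\in\Pi(X)$. There is $c\in(0,1/2]$ such that
\begin{equation}\label{eq:star}
\|x+y\|\leq2-2c\qquad(y\in S_X\cap\ker f).
\end{equation}
Indeed, suppose that $y_n\in S_X\cap\ker f$ and $\|x+y_n\|\to2$. In the rotund case $y_n\to x$, which is absurd. In the smooth case, norming functionals $k_n$ of $x+y_n$ converge to $f$, while $k_n(y_n)\to1$; this is absurd too.

\emph{Step 1: there is $C>0$ such that every $y\in\ker f$ equals $Dx$ for some $D\in\Z(X)$ with $\|D\|\leq C\|y\|$.}

Fix $0<\eta<c$. As $x$ is denting, there are $\varphi\in X^*$ and $\beta\in(0,1)$ such that $\varphi(x)=1$, and $\|z-x\|<\eta$ whenever $z\in B_X$ and $\varphi(z)>\beta$. In particular $\|\varphi\|\leq1+\eta\|\varphi\|$, so $\|\varphi\|\leq1/(1-\eta)$. Let $y\in S_X\cap\ker f$. If $(z,k)\in\Pi(X)$ and $|\varphi(z)|>\beta$, then $|k(x)|>1-\eta$, and \eqref{eq:star} gives $|k(y)|\leq1-2c+\eta$. Hence
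$$
v(\varphi\otimes y)\leq\max\Bigl\{\beta,\frac{1-2c+\eta}{1-\eta}\Bigr\}<r
$$
for some $r<1$ independent of $y$. Since $n'(X)=1$, for each $y\in\ker f$ there is $D\in\Z(X)$ with $\|\varphi\otimes y-D\|\leq r\|y\|$. Then $\|D\|\leq(\|\varphi\|+1)\|y\|$ and $\|y-Dx\|\leq r\|y\|$. Also $y-Dx\in\ker f$, because $f(Dx)=0$. Iterating and summing a geometric series proves Step~1.

\emph{Step 2: the orbit $\mathcal O$ of $x$ under the surjective linear isometries of $X$ is dense in $S_X$, and $X$ is uniformly convex and uniformly smooth.}

If $y\in\ker f$, $\|y\|\leq1/C$ and $D$ is as in Step~1, then $e^Dx\in\mathcal O$ and
\begin{equation}\label{eq:orbit}
\|x+y-e^Dx\|\leq\|D\|^2\leq C^2\|y\|^2 .
\end{equation}
Let $z\in S_X$ be close to $x$. Then $z/f(z)=x+y$ with $y\in\ker f$ and $\|y\|\leq4\|z-x\|$. Normalizing in \eqref{eq:orbit} gives $\dist(z,\mathcal O)\leq32C^2\|z-x\|^2$. By invariance, $\dist(z,\mathcal O)\leq32C^2\dist(z,\mathcal O)^2$ for all $z\in S_X$ close enough to $\mathcal O$, so such $z$ belong to $\overline{\mathcal O}$. Thus $\overline{\mathcal O}$ is open and closed in the connected set $S_X$, and so $\overline{\mathcal O}=S_X$.

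Suppose that $z_n,z_n'\in B_X$ and $\|z_n+z_n'\|\to2$. After applying isometries we may assume that $(z_n+z'_n)/2\to x$, and then $z_n-z_n'\to0$ because $x$ is denting. So $X$ is uniformly convex. Next, \eqref{eq:orbit} gives $\|x+y\|\leq1+C^2\|y\|^2$ for small $y\in\ker f$, whence $\|x+w\|\leq1+f(w)+C'\|w\|^2$ for all small $w\in X$. Therefore $\|u+w\|+\|u-w\|\leq2+2C'\|w\|^2$ for $u=x$, and by density for all $u\in S_X$. So $X$ is uniformly smooth.

\emph{Step 3: $h(z)k(u)\geq0$ for all $(u,h),(z,k)\in\Pi(X)$.}

Fix $(u,h)$ and suppose that $\inf V(h\otimes u)=-m<0$. The operator
$$
U=\frac{2\,h\otimes u-(1-m)\Id}{1+m}
$$
has $v(U)=1$, so there are $U_n\in U+\Z(X)$ with $\|U_n\|\to1$. As $h(U_nu)=1$, uniform convexity gives $U_nu\to u$. Take $(z_n,k_n)\in\Pi(X)$ with $h(z_n)k_n(u)\to-m$. Then $k_n(U_nz_n)\to-1$, and the uniform convexity of $X^*$ gives $k_n+U_n^*k_n\to0$. Evaluating at $u$ we get $k_n(u)\to0$, which contradicts $m>0$.

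To finish, let $(u,h),(z,k)\in\Pi(X)$ with $u$ orthogonal to $z$. By smoothness this means $h(z)=0$. If $k_t$ is the norming functional of $z+tu$, Step~3 gives $t\,k_t(u)\geq0$ for all $t$. As $k_t\to k$ when $t\to0$, we get $k(u)=0$. So orthogonality is symmetric, and Proposition~\ref{prop:james} applies when $\dim X\geq3$. If $\dim X=2$, a Euclidean norm invariant under the compact group of isometries is constant on $\overline{\mathcal O}=S_X$.
\end{proof}

\section{Spaces with a compact skew-hermitian operator}\label{sec:compact}

\begin{theorem}\label{thm:main}
Let $n'(X)=1$ and suppose that some $S\in\Z(X)$ satisfies $\|S\|_e<\|S\|$. Then $X$ is a Hilbert space.
\end{theorem}

We record the consequences first. The second one, which follows from Proposition~\ref{prop:ros}, is \cite[Theorem~9.1]{KLMM}.

\begin{corollary}
A finite-dimensional real space $X$ has $n'(X)=1$ if and only if $n(X)=1$ or $X$ is a Hilbert space.
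\end{corollary}

\begin{corollary}
If $X$ has a one-unconditional basis, $\Z(X)\neq\{0\}$ and $n'(X)=1$, then $X$ is a Hilbert space.
\end{corollary}

By Theorem~\ref{thm:G}, the hypothesis on $S$ cannot be weakened to $S\neq0$. The plan is to find, in the top eigenspace of a well chosen $S$, a point to which Theorem~\ref{thm:denting} applies.

Let $\mathcal U=\{S\in\Z(X):\|S\|_e<\|S\|\}$, a non-empty open subset of $\Z(X)$. For $S\in\mathcal U$, Lemma~\ref{lem:bernstein} shows that $\pm i\|S\|$ belong to the spectrum of $S$. They lie outside the essential spectral radius, so they are isolated eigenvalues of finite algebraic multiplicity. They are semisimple, because the group $e^{tS}$ is bounded. Hence $E(S)=\ker(S^2+\|S\|^2\Id)$ is non-zero and finite-dimensional.

For the rest of the section, \emph{we fix $S\in\mathcal U$ with $\|S\|=1$ for which the dimension of $E=E(S)$ is minimal}. Let $P$ be the Riesz projection onto $E$, and put $Q=\Id-P$ and $J=S|_E$. The restriction of $S$ to $Q(X)$ has spectral radius $\sigma<1$. So $P=\lim_nS^{4n}$ has norm one. Moreover, $J^2=-\Id_E$, and $e^{sJ}=(\cos s)\Id_E+(\sin s)J$ is an isometry of $E$ for every $s\in\R$.

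\begin{lemma}\label{lem:gap}
There is $C>0$ such that, for all $z\in B_X$, $k\in B_{X^*}$ and $s\in\R$,
$$
|k(e^{sS}Qz)|\leq C\bigl(1-k(Pz)\bigr)\qquad\text{and}\qquad|k(SQz)|\leq C\bigl(1-k(Pz)\bigr).
$$
In particular, $\|e^{sS}P\pm C^{-1}Q\|\leq1$ for all $s\in\R$.
\end{lemma}

\begin{proof}
The function $\gamma(s)=k(e^{sS}Qz)$ is bounded on $\R$ and of exponential type at most $\sigma$. Put $b=1-k(Pz)$ and $\gamma_j=(-1)^j\gamma(j\pi)$. Since $k(Pz)+\gamma_j=(-1)^jk(e^{j\pi S}z)\leq1$, we have $\gamma_j\leq b$ for all $j\in\mathbb Z$.

Take $a>0$ with $\sigma+2a<1$ and let $K(s)=(\sin(as)/as)^2$. For $l\in\mathbb Z$, the function $\gamma(s)K(s-l\pi)$ is $O(s^{-2})$, and its Fourier transform is supported in $(-1,1)$ by the Paley--Wiener theorem. Poisson's summation formula gives $\sum_j\gamma_jK((j-l)\pi)=0$. As $K\geq0$ and $K(0)=1$, it follows that $\gamma_l\geq-b\sum_{j\neq0}K(j\pi)$. So $\sup_l|\gamma_l|$ is at most a constant times $b$. By Proposition~\ref{prop:entire}, the same holds for $\sup_\R|\gamma|$ and for $|\gamma'(0)|$.

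The first inequality says that $\|P\pm C^{-1}e^{-sS}Q\|\leq1$. Composing with $e^{sS}$ gives the last assertion.
\end{proof}

The minimality of $\dim E$ is used only in the next lemma.

\begin{lemma}\label{lem:minimal}
For each $D\in\Z(X)$, the number $h(PDJu)$ is the same for all $(u,h)\in\Pi(E)$.
\end{lemma}

\begin{proof}
Since $\|P\|=1$, the operator $D_0=PD|_E$ belongs to $\Z(E)$. So do
$$
D_1=\tfrac12(D_0+JD_0J^{-1})\qquad\text{and}\qquad D_2=\tfrac12(D_0-JD_0J^{-1}),
$$
which respectively commute and anticommute with $J$. Also $D_2J=e^{-\pi J/4}D_2e^{\pi J/4}\in\Z(E)$, so $h(D_2Ju)=0$. It therefore suffices to prove that $D_1$ is a real multiple of $J$.

Regard $E$ as a complex space of dimension $N$, with $J$ as multiplication by $i$. Then $D_1$ is complex-linear and generates a bounded group, so it is diagonalizable with purely imaginary eigenvalues $\nu_1,\dots,\nu_N$. Suppose that these are not all equal. The map $u\mapsto u-iJu$ identifies $D_1$ with the compression of $D$ to the $i$-eigenspace of $S$, taken with respect to the Riesz projection. By the perturbation theory of an isolated semisimple eigenvalue \cite[II.2.3 and VII.1.3]{Kato}, for small $\tau>0$ the spectrum of $S+\tau D$ consists of $N$ eigenvalues $i+\tau\nu_l+o(\tau)$, counted with multiplicity, their conjugates, and a part contained in the disc of radius $(1+\sigma)/2$. These $N$ eigenvalues are purely imaginary and not all equal, so fewer than $N$ of them have maximal modulus. Thus $S+\tau D\in\mathcal U$ and $\dim E(S+\tau D)<\dim E$, contrary to the choice of $S$.
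\end{proof}

Take an inner product $(\cdot\mid\cdot)$ on $E$ for which $J$ is orthogonal, scaled so that the maximum of its norm $|\cdot|$ on $B_E$ is $1$. Let $x\in S_E$ be a point where the maximum is attained. Define $f,g\in S_{X^*}$ by
$$
f(z)=(Pz\mid x),\qquad g(z)=(Pz\mid Jx),
$$
and write $Pz=f(z)x+g(z)Jx+\xi(z)$. For $z\in B_X$ and $k\in B_{X^*}$ we have
\begin{equation}\label{eq:discs}
f(z)^2+g(z)^2+|\xi(z)|^2\leq1,\qquad k(x)^2+k(Jx)^2\leq1 ,
\end{equation}
the latter because $\|e^{sJ}x\|=1$ for all $s$. In particular, $Pz_n\to x$ whenever $z_n\in B_X$ and $f(z_n)\to1$.

\begin{lemma}\label{lem:rigid}
Let $(D_n)$ be a bounded sequence in $\Z(X)$.
\begin{enumerate}
\item[(a)] If $z_n\in B_X$ and $f(z_n)\to1$, then $g(D_nz_n)-g(D_nx)\to0$.
\item[(b)] If $k_n\in B_{X^*}$ and $k_n(x)\to1$, then $k_n(D_nJx)-f(D_nJx)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). By Lemma~\ref{lem:gap} with $s=\pi/2$, the two vectors $JPz_n\pm C^{-1}Qz_n$ lie in $B_X$, and $g$ takes the value $f(z_n)$ on both. Apply Lemma~\ref{lem:bernstein} to each of them and subtract: $g(D_nQz_n)\to0$. Now use $Pz_n\to x$.

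(b). By Lemma~\ref{lem:gap} with $s=-\pi/2$, the two functionals $k_n\circ(-JP\pm C^{-1}Q)$ lie in $B_{X^*}$, and both take the value $k_n(x)$ at $Jx$. As before, $k_n(QD_nJx)\to0$. By compactness, there are $h_n$ with $(x,h_n)\in\Pi(E)$ and $\|k_n|_E-h_n\|\to0$. Finally, $h_n(PD_nJx)=f(PD_nJx)=f(D_nJx)$ by Lemma~\ref{lem:minimal}.
\end{proof}

From \eqref{eq:discs} alone one obtains the next estimate with $\theta$ close to $1$ from above. The gain comes from the identity $k(Sz)=0$.

\begin{lemma}\label{lem:theta}
There are $\theta,\delta_0\in(0,1)$ such that, for every $(z,k)\in\Pi(X)$, the number $\Delta=1-f(z)k(x)$ satisfies $\Delta\leq2-\delta_0$, and
$$
\max\{g(z)^2,k(Jx)^2\}\leq2\theta\Delta\qquad\text{whenever }\Delta\leq\delta_0 .
$$
\end{lemma}

\begin{proof}
Replacing $(z,k)$ by $(-z,-k)$, we may always assume that $f(z)\geq0$. If $\Delta\to2$ along a sequence of pairs, then $Pz\to x$ and $k(Pz)\to-1$. Lemma~\ref{lem:gap}, applied to $-k$, gives $k(Qz)\to0$, which contradicts $k(z)=1$.

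Now let $\Delta<1$ and write $a=f(z)$, $b=g(z)$, $p=k(x)$, $q=k(Jx)$, $\xi=\xi(z)$. Then $1-a$ and $1-p$ lie in $[0,\Delta]$, and \eqref{eq:discs} gives
\begin{equation}\label{eq:sum}
b^2+q^2+|\xi|^2\leq2(1-a)+2(1-p)\leq2\Delta+2\Delta^2 .
\end{equation}
Since $k(Sz)=0$, Lemma~\ref{lem:gap} gives $|k(JPz)|=|k(SQz)|\leq C(1-k(Pz))$. Here
$$
k(JPz)=aq-bp+k(J\xi),\qquad k(Pz)=ap+bq+k(\xi),
$$
and $|bq|\leq2\Delta$ by \eqref{eq:sum}. So, for some constant $C'$,
\begin{equation}\label{eq:phase}
|aq-bp|\leq C'(\Delta+|\xi|).
\end{equation}
If the lemma failed, there would be a sequence of pairs along which $0<\Delta\to0$ and $\max\{b^2,q^2\}\geq(2-o(1))\Delta$. By \eqref{eq:sum}, both $|\xi|$ and $\min\{|b|,|q|\}$ would be $o(\sqrt\Delta)$. As $a,p\to1$, the left side of \eqref{eq:phase} would be at least $(\sqrt2-o(1))\sqrt\Delta$, while the right side would be $o(\sqrt\Delta)$.
\end{proof}

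The two families of operators used below are modelled on the operators $T_1$ and $T_2$ in the proof of \cite[Theorem~9.1]{KLMM}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the slices
$$
\Sigma_\delta=\{z\in B_X:f(z)>1-\delta\},\qquad\Sigma_\delta^*=\{k\in B_{X^*}:k(x)>1-\delta\}.
$$
We show that the diameters of both tend to $0$ with $\delta$. Then $x$ is a denting point at which the norm is Fr\'echet differentiable, and Theorem~\ref{thm:denting} finishes the proof.

\emph{Step 1: $\diam\Sigma_\delta\to0$.} Suppose that the limit is $2\omega>0$. Choose $\omega'>\omega$ with $\theta\omega'^2<\omega^2$, and then $\delta\in(0,\delta_0]$ with $\diam\Sigma_\delta-\omega+\delta<\omega'$. Take $z_n^\pm\in B_X$ with $f(z_n^\pm)\to1$, and $\varphi_n\in S_{X^*}$ with $\varphi_n(z_n^+-z_n^-)\to2\omega$. Put
$$
c_n=\tfrac12\varphi_n(z_n^++z_n^-),\qquad\psi_n=\varphi_n-c_nf .
$$
Then $\|\psi_n\|\leq2$ and $\psi_n(z_n^\pm)\to\pm\omega$. For large $n$ the points $z_n^\pm$ lie in $\Sigma_\delta$. Comparing $z\in\Sigma_\delta$ with each of them gives $|\varphi_n(z)-c_n|\leq\diam\Sigma_\delta-\omega+o(1)$, uniformly in $z$. Hence $|\psi_n|\leq\omega'$ on $\Sigma_\delta$ for large $n$.

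Fix $0<t\leq\delta/2$ and let
$$
T_n=f\otimes x+t\,\psi_n\otimes Jx .
$$
For $(z,k)\in\Pi(X)$ we have $k(T_nz)=1-\Delta+t\psi_n(z)k(Jx)$. By Lemma~\ref{lem:theta}, this is at least $-1+\delta_0-2t\geq-1$. If $\Delta\geq\delta$, it is at most $1$. If $\Delta<\delta$, then $z$ or $-z$ lies in $\Sigma_\delta$, so for large $n$ it is at most $1-\Delta+t\omega'\sqrt{2\theta\Delta}$. Maximizing in $\Delta$, we get for large $n$
\begin{equation}\label{eq:upper}
v(T_n)\leq1+\tfrac12\theta\omega'^2t^2 .
\end{equation}
As $n'(X)=1$, there are $D_n\in\Z(X)$ with $\|T_n+D_n\|\leq v(T_n)+1/n$, and the sequence $(D_n)$ is bounded. Put $s=t\omega$. By \eqref{eq:discs}, $\|f\pm sg\|\leq\sqrt{1+s^2}$, so
$$
(f+sg)\bigl((T_n+D_n)z_n^+\bigr)+(f-sg)\bigl((T_n+D_n)z_n^-\bigr)\leq2\sqrt{1+s^2}\,\|T_n+D_n\| .
$$
We have $T_nz_n^\pm\to x\pm sJx$. Also $f(D_nz_n^\pm)\to0$ by Lemma~\ref{lem:bernstein}, and $g(D_nz_n^+)-g(D_nz_n^-)\to0$ by Lemma~\ref{lem:rigid}.a. So the left side tends to $2(1+s^2)$, and \eqref{eq:upper} yields
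\begin{equation}\label{eq:final}
\sqrt{1+\omega^2t^2}\leq1+\tfrac12\theta\omega'^2t^2 .
\end{equation}
Letting $t\to0$ we get $\omega^2\leq\theta\omega'^2$, a contradiction.

\emph{Step 2: $\diam\Sigma^*_\delta\to0$.} Suppose that the limit is $2\omega>0$, and choose $\omega'$ and $\delta$ as in Step~1, with $\Sigma_\delta^*$ in place of $\Sigma_\delta$. Take $k_n^\pm\in B_{X^*}$ with $k_n^\pm(x)\to1$, and $y_n\in S_X$ with $(k_n^+-k_n^-)(y_n)\to2\omega$. Put $w_n=y_n-\frac12(k_n^++k_n^-)(y_n)\,x$. As before, $\|w_n\|\leq2$, $k_n^\pm(w_n)\to\pm\omega$, and for large $n$ we have $|k(w_n)|\leq\omega'$ for all $k\in\Sigma_\delta^*$. Fix $0<t\leq\delta/2$ and let
$$
T_n=f\otimes x+t\,g\otimes w_n .
$$
Now $k(T_nz)=1-\Delta+t\,g(z)k(w_n)$ for $(z,k)\in\Pi(X)$, and the bound on $g(z)$ in Lemma~\ref{lem:theta} gives \eqref{eq:upper} again. With $D_n$ and $s$ chosen as above, and since $\|x\pm sJx\|=\sqrt{1+s^2}$,
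$$
k_n^+\bigl((T_n+D_n)(x+sJx)\bigr)+k_n^-\bigl((T_n+D_n)(x-sJx)\bigr)\leq2\sqrt{1+s^2}\,\|T_n+D_n\| .
$$
Here $T_n(x\pm sJx)=x\pm tsw_n$. Also $k_n^\pm(D_nx)\to0$ by Lemma~\ref{lem:bernstein}, and $(k_n^+-k_n^-)(D_nJx)\to0$ by Lemma~\ref{lem:rigid}.b. So the left side tends to $2(1+s^2)$. We obtain \eqref{eq:final} and the same contradiction.
\end{proof}

\section{Some open problems}\label{sec:open}

Theorems \ref{thm:denting} and \ref{thm:main} do not cover all reflexive spaces, and $\G_\R$ is far from being reflexive.

\begin{problem}
Let $X$ be reflexive or, more generally, have the Radon--Nikod\'ym property. If $n(X)=0$ and $n'(X)=1$, is $X$ a Hilbert space?
\end{problem}

If $T\in\LL(\G_\R)$ is compact, then $\lambda_j\to0$ by \eqref{eq:atoms}. So $\mu=0$ and $v(T)=\|T\|$. This suggests the following dichotomy.

\begin{problem}
Suppose that $n'(X)=1$ and that $X$ is not a Hilbert space. Is $v(T)=\|T\|$ for every rank-one operator $T$ on $X$?
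\end{problem}

\end{document}
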